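# Bifurcation-free shift of an intrinsic localized mode in an ac driven Klein–Gordon lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

Araki and Hikihara found numerically that an intrinsic localized mode (ILM) of an ac driven Klein–Gordon lattice can be moved by one site by varying one coupling constant. Their manipulation passes through a pitchfork bifurcation, and it succeeds or fails depending on its timing. We give an explicit closed loop of three adjacent coupling constants that avoids every bifurcation. We prove that the ILM is carried to the next site through exponentially stable periodic orbits of the full lattice. Every sufficiently slow traversal therefore succeeds, whatever the holding times and the initial phase, and tolerates small disturbances. The result holds in an explicit parameter range containing the values of Araki and Hikihara, with tolerances independent of the lattice size. No single coupling constant can produce such a shift.

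## 1. Introduction

Intrinsic localized modes (ILMs), or discrete breathers, are spatially localized periodic vibrations of nonlinear lattices [1,2]. Their existence at sufficiently weak coupling has been proved for conservative and dissipative networks [3,4], and their bifurcations under ac driving have been studied numerically [5]. Applications require control of their position. Sato et al. moved ILMs with a local impurity [6], and Kimura and Hikihara did so by capturing and releasing a traveling ILM [7].

The closest earlier work is that of Araki and Hikihara [8], who treated a strongly localized ILM using only a coupling constant. They raise the coupling between two sites to the pitchfork point of a two-site model, hold it there, and lower it again. In their simulations, success and failure alternate as the holding time grows. Near the boundaries between the two outcomes, the result also depends on the initial phase.

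A related line of work is Thouless pumping [9], in which cycles of coupling and on-site detuning, as in the Rice–Mele model [10], transport a state. Pumping has been observed or simulated for optical and matter-wave solitons [11,12], dissipative solitons [13] and kinks [14]. For strongly nonlinear solitons, bifurcations can arrest it [11]. We borrow the idea of a cycle in coupling and detuning, and we produce the detuning with the two neighboring bonds.

We prove that this makes the shift deterministic. The proof concerns the full lattice, with all harmonics, and covers the coupling, driving and damping used in [8]. We know of no earlier proof of a controlled ILM shift in this lattice. All estimates are analytical, and no simulation is used.

Section 2 introduces the lattice. Section 3 defines the loop and a two-site reduction. Section 4 proves that the two localized modes are connected by stable orbits, and Section 5 gives the main theorem. The estimates are proved in the appendices.

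## 2. The model and ILMs

We consider a ring with an even number $N\ge4$ of sites,

$$\ddot u_n+\gamma\dot u_n+u_n+u_n^3+C_{n-1}(u_n-u_{n-1})+C_n(u_n-u_{n+1})=(-1)^nF\cos\omega t. \tag{1}$$

At rest, all $C_n$ equal $C$. Put $T=2\pi/\omega$, $\Delta=\omega^2-1$, $\tau=\omega t$ and $u_n=(-1)^n\sqrt{4\Delta/3}\,w_n$. Then

$$\Gamma w-Qw-\tfrac43w^3+f\cos\tau=0, \tag{2}$$

where

$$\Gamma=D-g\partial_\tau,\qquad D=-\frac{\omega^2\partial_\tau^2+1}{\Delta},\qquad (Qw)_n=c_{n-1}(w_n+w_{n-1})+c_n(w_n+w_{n+1}).$$

The scaled parameters are $c_n=C_n/\Delta$, $c=C/\Delta$, $f=\sqrt3F/(2\Delta^{3/2})$ and $g=\gamma\omega/\Delta$. We assume throughout that

$$0<\Delta\le\tfrac43,\qquad 0\le c\le\tfrac1{15},\qquad 0<f\le\tfrac1{200},\qquad 0<g\le\tfrac f{10}. \tag{3}$$

The values in [8] are $\omega=1.5$, $C=0.07953$, $F=0.008$ and $\gamma=1.534\times10^{-4}$. They give $\Delta=1.25$, $c\simeq0.0636$, $f\simeq0.00496$ and $g\simeq1.84\times10^{-4}$, which satisfy (3).

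We look for antiperiodic solutions, $w(\tau+\pi)=-w(\tau)$. For a real function $y=\mathrm{Re}\sum_{k=1,3,\dots}y_ke^{ik\tau}$, put $[y]=\sum|y_k|$. This norm is submultiplicative and bounds $\sup|y|$. We also use $\langle y,\tilde y\rangle=\pi^{-1}\int_0^{2\pi}\sum_ny_n\overline{\tilde y_n}\,d\tau$ and its norm $\|\cdot\|$. A prime denotes $\partial_\tau$.

The symbol of $D$ is $d_k=(k^2\omega^2-1)/\Delta$. It satisfies $d_1=1$ and $d_k\ge5k^2/3$ for $k\ge3$. In particular, $[y'']\le[\Gamma y]$.

For $c=0$ and $\Delta\to0$, with $f,g$ fixed, the higher harmonics disappear. The first harmonic at each site then solves

$$(1-ig-|a|^2)a+f=0. \tag{4}$$

Taking moduli shows that (4) has exactly one root with $|a|^2<1/3$ and exactly one with $|a|^2>1$. The latter is the only root with $\mathrm{Re}\,a>0$. At both roots the Jacobian $(1-|a|^2)(1-3|a|^2)+g^2$ is positive.

Place the large root at site $j$ and the small root elsewhere. The *ILM at site $j$* is the continuation of this configuration, first in $\Delta$ and then in $c$. It is the site-centered, driver-locked (Sievers–Takeno) mode. Section 4 shows that the continuation exists throughout (3).

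## 3. The reduced system and its localized modes

To move the ILM from site 0 to site 1, we vary $(B_0,K,B_1)=(c_{-1},c_0,c_1)$ along five straight legs:

$$(c,c,c)\xrightarrow{1}(\tfrac1{10},c,0)\xrightarrow{2}(\tfrac1{10},\tfrac38,0)\xrightarrow{3}(0,\tfrac38,\tfrac1{10})\xrightarrow{4}(0,c,\tfrac1{10})\xrightarrow{5}(c,c,c). \tag{5}$$

All other bonds stay at $c$. For the parameters of [8], the two outer couplings range from $0$ to $0.125$, and the middle one rises to $0.469$. The reflection $n\mapsto1-n$ exchanges legs 1 and 5, exchanges legs 2 and 4, and reverses leg 3.

Let $a_n$ be the first Fourier coefficient of $w_n$. Write $p_n=\mathrm{Re}(a_ne^{i\tau})$ and $h_n=w_n-p_n$. Define

$$H=\max_n[h_n],\qquad A=\max(|a_0|,|a_1|),\qquad \rho=|a_0|^2+|a_1|^2,$$

$$z=\frac{|a_0|^2-|a_1|^2}{\rho},\qquad s=\frac{2|a_0a_1|}{\rho},\qquad \beta_n=\frac{B_n}{1-B_n}.$$

Thus $z^2+s^2=1$. The number $\beta_n$ is the effective stiffness that an outer bond adds to site $n$. With $a=(a_0,a_1)^{\mathsf T}$, the reduced system is

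$$Ma=R,\qquad M=\begin{pmatrix}1-K-\beta_0-|a_0|^2&-K\\-K&1-K-\beta_1-|a_1|^2\end{pmatrix}.$$

This equation defines the residual $R$, so nothing has been neglected. Put

$$\ell=\operatorname{tr}M,\qquad \lambda=\ell-\rho,\qquad \Lambda=\lambda+\rho z^2/2.$$

Evaluating $M_{00}|a_0|^2-M_{11}|a_1|^2$ in two ways gives

$$\lambda z=\beta_0-\beta_1+\frac2\rho\,\mathrm{Re}(R_0\bar a_0-R_1\bar a_1). \tag{6}$$

Equation (6) explains the loop. If $R=0$ and $\beta_0=\beta_1$, the branches $z=0$ and $\lambda=0$ cross at the pitchfork. Unequal outer bonds remove this crossing. We reverse the inequality between them only on leg 3, where $\lambda$ stays positive.

We call an antiperiodic solution of (2) on a given leg *admissible* if

$$[w_n]\le\tfrac16\ (n\ne0,1),\quad H\le\tfrac1{20},\quad A^2\le1.05,\quad \rho\ge\tfrac14,\quad \ell\ge\tfrac12,\quad \mathrm{Re}(a_0+a_1)\ge0. \tag{7}$$

We also require $z\ge0$ on legs 1 and 2, and $z\le0$ on legs 4 and 5.

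**Lemma 1.** *An admissible solution satisfies all inequalities in (7) strictly, and $z\neq0$ on legs 1, 2, 4 and 5. At the two ends of leg 3, $z$ has the sign of $B_0-B_1$. Moreover,*

$$A^2\le1.02,\qquad \rho\le1.05,\qquad \rho s\le0.67,\qquad [w_n]\le0.157\sqrt\rho\quad(n\ne0,1),$$

*and $\lambda,\Lambda$ obey the bounds in Table 1.*

The proof is in Appendix A.

**Table 1.** The last two columns are used in Appendix B.

| range of $\rho$ | $\lambda\ge$ | $\Lambda\ge$ | $\bar E\le$ | $(\Lambda-\bar E)(\ell-\bar E)/\rho\ge$ |
|---|---|---|---|---|
| 0.25–0.48 | 0.19 | 0.19 | 0.100 | 0.106 |
| 0.48–0.60 | 0.08 | 0.218 | 0.105 | 0.107 |
| 0.60–0.70 | 0.08 | 0.234 | 0.123 | 0.103 |
| 0.70–0.80 | 0.075 | 0.265 | 0.146 | 0.106 |
| 0.80–0.90 | −0.04 | 0.318 | 0.173 | 0.106 |
| 0.90–1.05 | −0.04 | 0.363 | 0.222 | 0.099 |

## 4. Switching of the two localized modes

We first prove that every admissible solution is stable. Put $L=D-Q-4w^2$ and $J=-i\partial_\tau$, acting on complex antiperiodic functions.

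**Lemma 2.** *For an admissible solution:*

*(a) $L+\gamma^2/(4\Delta)$ is negative definite on a two-dimensional subspace.*

*(b) With $\sigma=0.3\sqrt\rho$, the form of $L+\sigma J$ is positive definite on a subspace of codimension one.*

The proof is in Appendix B. We turn these facts into stability by a crossing count, in the manner of Krein's theory [15] and Aubry's band analysis [16].

**Proposition 1.** *All Floquet multipliers of an admissible solution have modulus $e^{-\gamma T/2}$.*

*Proof.* Removing the factor $e^{-\gamma t/2}$ from the linearized equation gives the real, $\pi$-periodic Hill system

$$\big(L+\gamma^2/(4\Delta)\big)y=0. \tag{8}$$

It has a solution $e^{i\mu\tau}\tilde y$, with $\tilde y$ antiperiodic, exactly when $\tilde y$ lies in the kernel of

$$L_\mu=L+\frac{\gamma^2}{4\Delta}+\frac{2\omega^2\mu}{\Delta}J+\frac{\omega^2\mu^2}{\Delta}.$$

For real $\mu$, this operator is self-adjoint with compact resolvent. Its eigenvalues $E_1(\mu)\le E_2(\mu)\le\cdots$ are continuous in $\mu$.

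Lemma 2 gives $E_2(0)<0<E_2(\mu_*)$, where $\mu_*=\sigma\Delta/(2\omega^2)\in(0,1)$. On the $N$-dimensional space of constant vectors times $e^{-i\tau}$, the form of $L_1$ is at most $(\gamma^2/4-1)/\Delta<0$. Hence $E_N(1)<0$.

Therefore $E_2$ vanishes in $(0,\mu_*)$, and each of $E_2,\dots,E_N$ vanishes in $(\mu_*,1)$. This gives $N$ independent Floquet solutions of (8). Their multipliers over $\pi$ are of the form $-e^{i\pi\mu}$, on the open lower unit semicircle. Their complex conjugates supply the other $N$. Restoring the damping factor proves the claim. ∎

**Proposition 2.** *The ILM at each site exists. Along the loop (5), the ILM at site 0 continues through admissible solutions to the ILM at site 1.*

*Proof.* By Proposition 1, the implicit function theorem continues every admissible solution locally and uniquely. By Lemma 1, the continuation remains admissible. Admissible solutions have bounded initial data, and limits of admissible solutions are admissible. Continuation therefore never stops, and the number of admissible solutions is finite and locally constant in the parameters.

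Consider the resting lattice as the start of leg 1, so that $z>0$. Vary $(\Delta,c)$ in (3), with $f,g$ fixed. At $c=0$, write (2) as $w=\Gamma^{-1}(\frac43w^3-f\cos\tau)$. As $\Delta\to0$, the operator $\Gamma^{-1}$ converges in norm to its first-harmonic part.

Admissible solutions can thus accumulate only at configurations of roots of (4). Appendix A gives $z\ge0.87$ and $\mathrm{Re}(a_0+a_1)\ge0.83\sqrt\rho$. Together with (7), these bounds force the large root at site 0 and the small root elsewhere.

That configuration is nondegenerate and satisfies (7) strictly. So there is exactly one admissible solution for small $\Delta$, and hence throughout (3). It is the ILM at site 0. By reflection, the only admissible solution at the end of leg 5 is the ILM at site 1.

Now continue the ILM at site 0 along legs 1, 2 and 3. At the end of leg 3, Lemma 1 gives $z<0$, so the solution is admissible for leg 4. Continuing along legs 4 and 5 leads to the ILM at site 1. ∎

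## 5. Shift manipulation of ILM

Introduce a real control variable $\vartheta$. As $\vartheta$ runs through $[j,j+1]$, the bonds around sites $j,j+1$ run through (5), with each leg occupying one fifth of the interval. At integer $\vartheta$ the lattice is homogeneous.

**Theorem.** *Assume (3), and let $N\ge4$ be even.*

*(i) There is a continuous family $U^\vartheta(t)$, $\vartheta\in\mathbb R$, of $T$-periodic solutions of (1) with frozen couplings, such that $U^j$ is the ILM at site $j$. All their Floquet multipliers have modulus $e^{-\gamma T/2}$.*

*(ii) For $\vartheta\in[j,j+1]$, let $\mathcal A^2$ be the sum of the squared first-harmonic amplitudes at sites $j$ and $j+1$. Then $\mathcal A^2>\Delta/3$, and every other site has displacement at most $0.157\mathcal A$.*

*(iii) There are $\delta,\varepsilon_0,M_0>0$, independent of $N$, with the following property. Let $\vartheta(t)$ be any Lipschitz function with $|\dot\vartheta|\le\varepsilon\le\varepsilon_0$. Add to (1) any measurable force of Euclidean norm at most $\varepsilon$. Let $d(t)$ be the Euclidean phase-space distance between the solution and the state of $U^{\vartheta(t)}$ at time $t$. If $d(t_0)\le\delta$ at some time $t_0$, then*

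$$d(t)\le M_0\big(d(t_0)e^{-\gamma(t-t_0)/8}+\varepsilon\big)\qquad(t\ge t_0).$$

*If $\vartheta$ stops at an integer $j$ and the extra force ends, the solution converges exponentially to the ILM at site $j$.*

The starting time, pauses and reversals are arbitrary. The error does not accumulate over any number of moves to the left or right.

*Proof.* Parts (i) and (ii) follow from Propositions 1 and 2 and Lemma 1.

Appendix C strengthens Proposition 1. The linearized propagator around $U^\vartheta$ has norm at most $M_1e^{-\gamma(t-t_0)/4}$, with $M_1$ independent of $N$, $\vartheta$ and $t_0$.

On each leg, $\partial_\vartheta U^\vartheta$ is the periodic solution of the linearized equation with a bounded source supported on four sites. It is therefore bounded uniformly in $N$. The phase-space deviation $y$ from $U^{\vartheta(t)}$ thus obeys

$$\dot y=\mathcal L_{\vartheta(t)}(t)y+O(|y|^2)+O(\varepsilon),$$

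where $\mathcal L_\vartheta$ is the frozen linearization and the constants are independent of $N$.

Choose $t_1$ with $M_1e^{-\gamma t_1/8}\le1/2$. Over an interval of length $t_1$, freezing $\vartheta$ changes $\mathcal L$ by $O(\varepsilon)$. For small $d(t)$ and $\varepsilon$, variation of constants and Gronwall's inequality give

$$d(t+t_1)\le e^{-\gamma t_1/8}d(t)+M_2\varepsilon.$$

They also give $d=O(d(t)+\varepsilon)$ within the interval. Iteration proves the bound. For the last statement, decrease $\delta$ and $\varepsilon_0$ if necessary, and apply the bound again with $\varepsilon=0$ after the control has stopped. ∎

The use of more than one bond is necessary.

**Proposition 3.** *Suppose that only one coupling constant is varied and that it returns to its initial value. Then a continuous family of $T$-periodic solutions along this variation either returns to its initial solution or contains a solution with Floquet multiplier 1.*

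*Proof.* Consider pairs consisting of a coupling value and a periodic solution without multiplier 1. By the implicit function theorem, they form a one-dimensional manifold on which the coupling is a local coordinate. On each connected component, this coordinate is strictly monotone and hence injective. ∎

Thus the passage through a bifurcation in [8] cannot be removed by choosing a different profile for that one bond.

## 6. Conclusion

We proved that the loop (5) shifts a strongly localized ILM by exactly one site while keeping it stable and localized. The outcome is independent of holding times and of the initial phase. The parameter range is explicit and includes the lattice of [8].

The constants $\delta$ and $\varepsilon_0$ were not evaluated. The proof uses dissipation to remove transients, so we do not claim success at ramps as short as the $250T$ used in [8]. The soft potential considered in the appendix of [8] is not covered.

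## Appendix A. Proof of Lemma 1

Decimal bounds are rounded in the safe direction. For pairs indexed by $0,1$, the symbol $|\cdot|$ is the Euclidean norm. Sites other than $0,1$ are called *outer*, and $\hat0=-1$, $\hat1=2$ are the outer neighbors.

By reflection, we may assume $z\ge0$ on leg 1, 2 or 3. Then $A=|a_0|$ and $A^2=\rho(1+z)/2$. Maximizing over $z$ gives

$$sA^3\le0.58\rho^{3/2}. \tag{9}$$

On these legs, $|B|\le1/10$ and $|\beta|\le1/9$. The quantity $P=2-\beta_0-\beta_1=\rho+\ell+2K$ is at least $13/7$ on leg 1, equals $17/9$ on leg 2, and lies in $[17/9,36/19]$ on leg 3. The row sums of $Q$ are at most $0.95$. Those of its outer block are at most $4/15$.

### A.1. Higher harmonics and outer sites

Let $\Pi$ project onto the harmonics $k\ge3$. Then $\Gamma h-Qh=\frac43\Pi w^3$. By (7),

$$[\tfrac43\Pi w_n^3]\le\tfrac13A^3+\tfrac43\big((A+H)^3-A^3\big)\le\tfrac13A^3+4.41H.$$

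Hence $15H\le A^3/3+5.36H$, and so

$$H\le\frac{A^3}{28.9}<0.035A^3,\qquad [\Gamma h_n]\le0.52A^3,\qquad [h_n'']\le0.312A^3,\qquad [\tfrac43\Pi w_n^3]\le0.49A^3. \tag{10}$$

The third harmonic at site 0 satisfies $|(d_3-3ig)w_{0,3}-a_0^3/3|\le5.36H<0.19A^3$. Consequently,

$$\mathrm{Re}(\bar a_0^3w_{0,3})\ge0. \tag{11}$$

Let $W$ be the largest $[w_n]$ over the outer sites. If the maximum occurs at $\hat0$ or $\hat1$, then (2) gives $W\le(\frac7{30}+\frac1{27})W+0.1037A+f$. Otherwise it gives $W\le(\frac4{15}+\frac1{27})W+f$. In both cases,

$$W\le0.143A+0.007\le\min(0.154,\ 0.157\sqrt\rho),\qquad 4W^2\le0.1\rho. \tag{12}$$

### A.2. The residual

The first harmonic of (2) at site $\hat n$ gives

$$|(1-B_n)a_{\hat n}-B_na_n|\le(2c+g+\tfrac43W^2)W+f\le0.0238A+0.0062.$$

Insert this into the first harmonic of (2) at $n=0,1$. We obtain

$$R_n=-f+r_n+\tilde r_n,\qquad |\tilde r|\le0.0047\sqrt\rho,$$

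where $\tilde r_n$ includes $iga_n$, and $r_n$ is the first harmonic of $\frac43(w_n^3-p_n^3)$. Explicitly, $r_n=\bar a_n^2w_{n,3}+r_n^\circ$ with $|r_n^\circ|\le4|a_n|H^2+\frac43H^3$. Therefore

$$|r^\circ|\le0.005A^6\sqrt\rho,\qquad |r|\le0.041A^4\sqrt\rho.$$

Multiply the first row of $Ma=R$ by $\bar a_0$ and take real parts. Using (11), $|a_1|\le A$ and $\sqrt\rho\le\sqrt2A$, we find

$$A^2\le1+f/A+\sqrt2\,(0.005A^6+0.0047).$$

With (7), this gives $A^2\le1.02$. It follows that

$$\eta:=\frac{|R|}{\sqrt\rho}\le\frac{0.0071}{\sqrt\rho}+0.0047+0.041\min(\rho^2,1.0404)\le0.055.$$

Moreover, $\eta\le0.026$ for $\rho\le0.51$, and $\eta\le0.022$ at $\rho=1/4$.

### A.3. The two targeted sites

The matrix $M-\ell(I-aa^*/\rho)$ is Hermitian and traceless, and it maps $a$ to $R$. Its norm is therefore $\eta$. Comparing off-diagonal entries and eigenvalue gaps gives

$$|K-\ell a_0\bar a_1/\rho|\le\eta,\qquad \ell\le\sqrt{(\beta_0-\beta_1+\rho z)^2+4K^2}+2\eta. \tag{13}$$

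The first inequality implies $|2K-\ell s|\le2\eta$ and $\mathrm{Re}(a_0\bar a_1)\ge-0.11\rho$. Thus

$$|\rho(2+s)+\lambda(1+s)-P|\le2\eta,\qquad |a_0+a_1|^2\ge0.78\rho,\qquad |a_0-a_1|^2\le1.22\rho. \tag{14}$$

At $\rho=1/4$, the second inequality in (13) would give $\rho+\ell\le1.127$. This contradicts $\rho+\ell=P-2K\ge1.138$. Hence $\rho>1/4$.

Equation (6) gives

$$|\lambda z-(\beta_0-\beta_1)|\le2\eta<\tfrac19. \tag{15}$$

Using (11) and (14) in (6) gives the sharper bound $\lambda z\ge\beta_0-\beta_1-\delta_*$, where

$$\delta_*=0.0111/\sqrt\rho+0.0094+0.01A^6+0.009\rho^2s^3.$$

We have $\delta_*\le0.031$ for $0.48\le\rho\le0.7$. We have $\delta_*\le0.036$ for $\rho\ge0.7$, provided $\rho s\le0.67$.

*Leg 1.* Here $K\le1/15$ and $\beta_0\ge\beta_1$. From $s\le(2K+2\eta)/\ell\le0.487$ we get

$$z\ge0.873,\qquad \rho=\frac{2A^2}{1+z}\le1.09,\qquad \rho s\le0.54.$$

Also $\lambda=P-2K-2\rho\ge1.72-2\rho$. This gives $\ell>0.6$ and the first four rows of Table 1.

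For $\rho\ge0.8$, we have $\lambda\ge-0.036/z\ge-0.042$, and so $\ell\ge0.758$. Repeating the estimate of $s$ gives $z^2\ge0.896$. Hence $\rho\le1.05$, $\lambda\ge-0.04$ and $\Lambda\ge-0.04+0.448\rho$. These give the last two rows.

*Leg 2.* By (15), $z>0$ and $\lambda>0$. Then (14) gives $\rho(2+s)\le2$ and $\ell(2+s)\ge P-2\eta$. So $\rho\le1$, $\rho s\le0.67$ and $\ell>0.59$. The rows of Table 1 follow in three ranges.

- For $\rho\le0.48$, (14) gives $\lambda\ge(17/9-0.052-1.44)/2>0.19$.
- For $0.48\le\rho\le0.7$, we have $\lambda\ge0.08/z$. Minimizing over $z$ gives $\Lambda\ge\frac32(0.0064\rho)^{1/3}$.
- For $\rho\ge0.7$, we have $\lambda\ge0.075$, and (14) gives $s\le(1.999-2\rho-\lambda)/(\rho+\lambda)$. Hence $z^2\ge0.543$ and $\Lambda\ge0.265$. If $\rho\ge0.8$, then $z^2\ge0.86$ and $\Lambda\ge0.41$.

*Leg 3.* Here $\ell\ge3/4-2\eta\ge0.64$ and $\rho=P-2K-\ell\le0.395+2\eta$. This first gives $\rho\le0.505$, and then $\rho\le0.45$. As on leg 2, $\lambda>0.19$. At the ends of the leg, (15) therefore fixes the sign of $z$.

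### A.4. The phase

To obtain bounds independent of $N$, we subtract the driven background. Let $b_0=b_1=0$, and let $b$ solve (2) on the outer sites. The map $b\mapsto\Gamma^{-1}(Qb+\frac43b^3-f\cos\tau)$ on those sites is a contraction of the ball $\max[b_n]\le1.4f$. So $b$ exists, and $[b_n'']\le1.4f$.

The difference $x=w-b$ solves

$$\Gamma x-Qx=\tfrac43(w^3-b^3)-\phi. \tag{16}$$

Here $\phi=0$ on the outer sites. For $n=0,1$, we have $\phi_n=f\cos\tau+\psi_n$ with $\psi_n=-B_nb_{\hat n}$, so $\|\psi''\|\le0.14f$. Put

$$\chi^2=\frac1\rho\sum_{n=0,1}B_n^2|a_{1-n}|^2,\qquad \tilde\chi^2=\frac1\rho\sum_{n=0,1}B_n^2|a_n|^2,\qquad \chi^2+\tilde\chi^2\le0.01.$$

On the outer sites, $[\frac43(w_n^3-b_n^3)]\le0.0332[x_n]$. The outer block of $Q$ has norm at most $4/15$. Thus (16) gives

$$X:=\Big(\sum_{\rm outer}[x_n'']^2\Big)^{1/2}\le\frac{(\tilde\chi+0.0036)\sqrt\rho}{0.7}\le0.148\sqrt\rho. \tag{17}$$

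In particular, $\rho\le\|x'\|^2\le1.05\rho$.

Pair (16) with $x'$. Since $w^3-b^3=x^3+3xbw$ and $\langle x^3,x'\rangle=0$, we get

$$f|\mathrm{Im}(a_0+a_1)|\le g\|x'\|^2+0.141f\sqrt\rho+5.6fWX^2\le0.28f\sqrt\rho.$$

Together with (7) and (14), this yields

$$\mathrm{Re}(a_0+a_1)\ge0.83\sqrt\rho. \tag{18}$$

All inequalities in (7) are now strict. ∎

## Appendix B. Proof of Lemma 2

We keep the notation of Appendix A. Equation (16) and its derivative give

$$Lx=gx'+\tfrac43(w^3-b^3)-4w^2x-\phi,\qquad Lx'=gx''+4(w^2-b^2)b'-\phi'. \tag{19}$$

On the outer sites, we have the pointwise bounds

$$|\tfrac43(w^3-b^3)-4w^2x|\le0.1\rho|x|,\qquad |4(w^2-b^2)b'|\le0.91f|x|.$$

### B.1. Part (a)

From (17) and (19), $|\langle Lx',x'\rangle+f\,\mathrm{Re}(a_0+a_1)|\le0.17f\sqrt\rho$. With (18), we obtain

$$-1.59f\sqrt\rho\le\langle Lx',x'\rangle\le-0.66f\sqrt\rho,\qquad |\langle Lx',x\rangle|\le1.7f\sqrt\rho. \tag{20}$$

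On sites $0,1$, we have $Lx=gw'-\frac83w^3-\phi$. Also $2(|a_0|^4+|a_1|^4)=\rho^2(2-s^2)$. The bounds on $r$, (10) and (17) therefore give

$$|\langle Lx,x\rangle+\rho^2(2-s^2)|\le0.151\rho^3+0.0078\sqrt\rho+0.0022\rho^2\le0.17\rho^2. \tag{21}$$

Note that $\gamma^2/(4\Delta)\le g^2/4$. In the basis $x',x$, the form in part (a) has diagonal entries at most $-0.65f\sqrt\rho$ and $-0.8\rho^2$. Its off-diagonal entry has modulus at most $1.7f\sqrt\rho$. Since $f\le1/200$ and $\rho\ge1/4$, it is negative definite.

### B.2. The subspace for part (b)

Write $q(y)=\langle(L+\sigma J)y,y\rangle$ and put

$$\kappa=\frac{0.1}{\sqrt\rho},\qquad Y=\frac{x'+i\kappa x}{\sqrt\rho}.$$

With $\theta_n=\arg a_n$, define

$$e=\rho^{-1/2}\big(-|a_1|e^{i\theta_0},\ |a_0|e^{i\theta_1}\big).$$

This is a unit vector orthogonal to $a$, and $|e_0+e_1|=|a_0-a_1|/\sqrt\rho$. Let $v_n=\mathrm{Re}(e_ne^{i\tau})$ on sites $0,1$, and $v_n=0$ elsewhere.

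Consider the functions

$$y=\alpha_0Y+y_e+y_h+y_o,\qquad y_e=\alpha_1v+\alpha_2v',\qquad \alpha_j\in\mathbb C.$$

Here $y_h$ consists of arbitrary higher harmonics on sites $0,1$, and $y_o$ is arbitrary on the outer sites. The last three terms span a subspace of codimension two, which does not contain $Y$. So these functions form a subspace of codimension one. Put $Z^2=|\alpha_1|^2+|\alpha_2|^2$.

### B.3. Diagonal terms

Since $\langle JY,Y\rangle=2\kappa\|x'\|^2/\rho$, estimates (20) and (21) give

$$q(Y)\ge0.038+0.01s^2-0.008/\sqrt\rho. \tag{22}$$

For $y_e$, first replace $w$ by $p$ in $L$. The resulting form is diagonal in $v,v'$. Its entries are at least $\ell-\nu-\rho s^2+\chi^2$ and $\ell-\nu+\chi^2$, where

$$\nu=a^*Ma/\rho\le0.041\rho^2+0.0047.$$

We used $\beta_n-B_n\ge B_n^2$ and, for the last bound, (18). Restoring $4(w^2-p^2)$ costs at most

$$\sum_{n=0,1}(2|a_n|H+4H^2)|e_n|^2Z^2\le0.034\rho^2Z^2,$$

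by (9) and (10). Hence

$$q(y_e)\ge(\ell-\rho s^2)|\alpha_1|^2+\ell|\alpha_2|^2-2\sigma|\alpha_1\alpha_2|-(0.0047+0.075\rho^2-\chi^2)Z^2. \tag{23}$$

The operators $D,J,Q$ preserve harmonics, and $w^2$ preserves sites. Since $15-3\sigma-0.95-4(A+H)^2>8.7$, we have

$$q(y_h+y_o)\ge8.7\|y_h\|^2+g_o\|y_o\|^2,\qquad g_o=0.733-0.3\sqrt\rho-0.1\rho>0.32. \tag{24}$$

### B.4. Cross terms

The function $y_e$ couples to $y_o$ only through $Q$, by at most $\chi Z\|y_o\|$. It couples to $y_h$ only through $4w^2$, by at most $k_hZ\|y_h\|$. Splitting $4w^2=4p^2+8ph+4h^2$ shows that we may take

$$k_h=\tfrac12\rho s+0.12\rho^2\ \ge\ \tfrac12\rho s+8Hs\sqrt{\rho/2}+4H^2.$$

The remaining cross terms are the components of $S=(L+\sigma J)Y$, where

$$\sqrt\rho\,S=Lx'+\sigma\kappa x'+i(\kappa Lx-\sigma x'').$$

*First harmonics on sites $0,1$.* Those of $x'$ and $x''$ are orthogonal to $v$ and $v'$. By (19), three contributions to $|\langle S,y_e\rangle|$ remain.

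- The term $2|a_n|^2a_n$ in $\frac83w_n^3$ contributes at most $\kappa\rho sz|\alpha_1|$.
- The term $2r_n$ contributes at most $2\kappa|e^*r|Z/\sqrt\rho$, with $|e^*r|\le H\rho s/\sqrt2+|r^\circ|\le0.0195\rho^{5/2}$.
- The force $\phi$ contributes at most $\sqrt{1+\kappa^2}\,(|e_0+e_1|+0.14)fZ/\sqrt\rho$.

Using (14), we obtain

$$|\langle S,y_e\rangle|\le0.1\sqrt\rho\,sz|\alpha_1|+\big(0.0064/\sqrt\rho+0.0039\rho^{3/2}\big)Z.$$

*Higher harmonics on sites $0,1$.* Substitute $\frac83\Pi w^3=2(\Gamma h-Qh)$. Since $\sigma k^2\le2\kappa d_k$ for $k\ge3$, we have $[2\kappa\Gamma h_n+\sigma h_n'']\le2\kappa[\Gamma h_n]$.

By (10), the terms of $\sqrt\rho S$ other than $\psi$ total at most $1.141\kappa A^3$ per site. The $\psi$ terms have norm at most $0.00072$. Therefore

$$|\langle S,y_h\rangle|\le G_h\|y_h\|,\qquad G_h=0.17A^3/\rho.$$

*Outer sites.* By (19), the real and imaginary parts of $\sqrt\rho S$ have norms at most $0.0351X$ and $0.3102\sqrt\rho X$. With (17), this gives

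$$|\langle S,y_o\rangle|\le G_o\|y_o\|,\qquad G_o=0.458(\tilde\chi+0.0036)\sqrt\rho.$$

### B.5. Positivity

Minimize the resulting lower bound over $\|y_h\|$ and $\|y_o\|$. By (24), this subtracts

$$\frac{(G_h|\alpha_0|+k_hZ)^2}{8.7}+\frac{(G_o|\alpha_0|+\chi Z)^2}{g_o}.$$

From (9), $\rho s\le0.67$ and $\chi\tilde\chi\le0.005$, we have

$$\frac{G_h^2}{8.7}+\frac{G_o^2}{g_o}\le0.0105\rho,\qquad \frac{k_h^2}{8.7}\le0.014+0.011\rho^2,$$

$$\frac{G_hk_h}{8.7}\le0.0082\rho^{3/2},\qquad G_o\chi\le0.0025\sqrt\rho.$$

On $[1/4,1.05]$, the convex function $0.008/\sqrt\rho+0.0105\rho$ is below $0.019$. By (22), the coefficient of $|\alpha_0|^2$ therefore exceeds $0.019+0.01s^2\ge0.009+0.02s^2$.

The remaining cross terms containing $\alpha_0$ are bounded by $2|\alpha_0|(0.1\sqrt\rho\,sz|\alpha_1|+mZ)$, where

$$m=\frac{0.0064}{\sqrt\rho}+0.0121\rho^{3/2}+\frac{0.0025\sqrt\rho}{g_o}.$$

By Young's inequality, this is at most

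$$(0.009+0.02s^2)|\alpha_0|^2+\tfrac12\rho z^2|\alpha_1|^2+112m^2Z^2.$$

Now use (23) and $\ell-\rho s^2-\rho z^2/2=\Lambda$. For some $\alpha_*>0$,

$$q(y)\ge\alpha_*|\alpha_0|^2+(\Lambda-\bar E)|\alpha_1|^2+(\ell-\bar E)|\alpha_2|^2-2\sigma|\alpha_1\alpha_2|,$$

where

$$\bar E=0.009+0.086\rho^2+\frac{0.01}{g_o}+112m^2.$$

In each row of Table 1, evaluate $0.0064/\sqrt\rho$ at the left endpoint and all other terms of $\bar E$ at the right endpoint. This gives the fourth column. The fifth column follows from $\ell=\rho+\lambda$.

In every row, $\Lambda>\bar E$ and $(\Lambda-\bar E)(\ell-\bar E)>0.09\rho=\sigma^2$. Thus $q(y)>0$ unless all $\alpha_j$ vanish. In that case, (24) gives positivity for $y\ne0$. ∎

## Appendix C. Uniformity in the lattice size

Constants here are independent of $N$, $\vartheta$ and the starting time. Let $\Phi$ be the map of the Hill system (8) over one driving period. Let $\Phi_*$ be the corresponding map for the homogeneous ring, linearized about its small uniform solution $b_*$. As in A.4, this solution exists by contraction and satisfies $[b_*]\le1.4f$.

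A spatial Fourier transform splits $\Phi_*$ into scalar Hill equations, with $Q$ replaced by a number in $[0,4c]$. For each of them, $L_0$ is positive and $L_1$ has a negative direction. The count in Proposition 1 places their multipliers on the unit circle. By compactness, $(\xi-\Phi_*)^{-1}$ is uniformly bounded on $|\xi|\ge r$, where $r=e^{\gamma T/8}$.

Subtract the equations for $w$ and $b_*$ and sum over the outer sites. The outer block of $Q$ has column sums at most $4/15$, and the cubic term contributes a factor at most $0.0332$. The only sources are at $\hat0$ and $\hat1$. Hence $\sum_n[w_n-b_*]$ is uniformly bounded. Only three bonds differ from $c$, so Duhamel's formula bounds $\Phi-\Phi_*$ uniformly in the trace norm $\|\cdot\|_1$.

Put $\mathcal K(\xi)=(\xi-\Phi_*)^{-1}(\Phi-\Phi_*)$. By Proposition 1, the function

$$\mathcal D(\xi)=\det(I-\mathcal K(\xi))=\frac{\det(\xi-\Phi)}{\det(\xi-\Phi_*)}$$

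is analytic and has no zeros in $|\xi|>1$. It equals 1 at infinity. We use the standard determinant inequalities [17]

$$|\det(I-\mathcal K)|\le e^{\|\mathcal K\|_1},\qquad \|(I-\mathcal K)^{-1}\|\,|\det(I-\mathcal K)|\le e^{\|\mathcal K\|_1}.$$

The first gives $\log|\mathcal D|\le M_3$ on $|\xi|\ge r$. Harnack's inequality for $M_3-\log|\mathcal D|$ then bounds $|\mathcal D|$ from below on $|\xi|=r^2$. The second inequality bounds $(\xi-\Phi)^{-1}$ uniformly on that circle.

Cauchy's formula now gives $\|\Phi^k\|\le M_4e^{k\gamma T/4}$. Restoring the factor $e^{-\gamma(t-t_0)/2}$ gives the bound $M_1e^{-\gamma(t-t_0)/4}$ used in Section 5. ∎
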